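\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bu}{\mathbf{u}}

\title[Commuting operators of the KdV hierarchy]
{Commuting third-order operators and the $w$-function of the KdV
hierarchy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchstaber and Shorina characterized the solutions of the stationary
$g$-KdV equation in two ways: by a commuting family of third-order
operators in $g$ variables, and by the equation of a hyperelliptic
curve. We give a short proof of their theorem in which the commutators
of the third-order operators are never computed. The generating
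function of these commutators has order at most $3$ and is a multiple
of an operator of order $4$, so it vanishes. We also derive the
dependence of a solution on the higher times, and its $w$-function,
from one determinant identity. No nondegeneracy of the solution is
assumed.
\end{abstract}

\maketitle

\section*{Introduction}

The stationary $g$-KdV equation says that the Schr\"odinger operator
$\cL=\partial_x^2-u$ commutes with an ordinary differential operator
$A$ of order $2g+1$ (\cite{BC}, \cite{Nov}). V.M.\,Buchstaber and
S.Yu.\,Shorina (\cite{BS1}, \cite{BS}) discovered that $A$ can be
replaced by operators $\cU_1,\dots,\cU_g$ of order $3$ in the variables
$t_1=x,t_2,\dots,t_g$. Their main theorem \cite[Theorem 4.2]{BS} states
the equivalence of three things: the stationary equation, the
commutativity of $\cL,\cU_1,\dots,\cU_g$, and the equation of a
hyperelliptic curve. From it they obtain a distinguished solution of
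$2\partial_x^2\log w=-u$, the $w$-function
\cite[Theorems 9.1 and 9.2]{BS}. The family was later used, and
extended to infinitely many variables, in \cite{BB}.

The proof in \cite{BS} converts $[\cU_i,\cU_j]=0$ into a system of
equations by direct calculation. It rewrites this system in terms of
generalized translation operators, differentiates the equation of the
curve along all the flows, and integrates back to get the converse.
This suggests the following

\begin{problem}
Prove the theorem without calculating the commutators $[\cU_i,\cU_j]$.
\end{problem}

We do this in Sections \ref{s:op} and \ref{s:main}. As soon as each
$\cU_i$ commutes with $\cL$, the operator $A=\sum\cU_i\cL^{g-i}$
satisfies $A^2=H(\cL)$, where $H$ is the polynomial defining the curve.
One comparison of orders shows that $A$ commutes with the $\cU_i$ when
$H$ is constant. A second one shows that the $\cU_i$ then commute with
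each other. The argument needs neither the evolution equations for the
coefficients of the $\cU_i$, nor zero curvature conditions, nor
pseudodifferential operators. It also does without the assumption, made
in \cite[Section 2]{BS}, that the first derivatives of $u$ are linearly
independent.

The stationary equation involves $x$ only, while the operators and the
$w$-function involve all the times. So we have to consider also

\begin{problem}
Given a solution $u(x)$, construct its dependence on $t_2,\dots,t_g$
and its $w$-function.
\end{problem}

This is done in Sections \ref{s:P} and \ref{s:w}. The common
eigenfunction and the applications studied in \cite{BS} are not
discussed here.

Much of what we use is known, although we prove all of it. The material
of Section \ref{s:pre} goes back to Gelfand and Dikii \cite{GD}; see
also \cite{GH}. The operator $A$, formula \eqref{Ui} and the
Burchnall--Chaundy relation $A^2=H(\cL)$ are in \cite{BS}, where the
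relation is derived after the main theorem. Passing from $A^2$ to $A$
by principal symbols is a standard device in the theory of fractional
powers of operators \cite{Dic}. The vector fields of Section \ref{s:P}
are those of Mumford's system (\cite{Mum}, \cite{B24}), and Lemma
\ref{l:det} is a form of the three-point formula of
\cite[Lemma 8.3]{BS}, \cite{BDY} and \cite{Dub}. What is new, to our
knowledge, is Lemma \ref{l:order} and the deduction of commutativity
from the relation $A^2=H(\cL)$.

\section{Preliminaries}\label{s:pre}

All functions are germs at $t=0$, either holomorphic or complex-valued
and smooth. We write $\partial_i=\partial/\partial t_i$ for
$1\le i\le g$, and put $\partial_{g+1}=0$. A prime denotes the
derivative in $x=t_1$, and a subscript $t_i$ denotes the derivative in
$t_i$.

For a Laurent series $\varphi$ in $z^{-1}$ whose coefficients are
functions, let $\varphi_+$ be its polynomial part, and put
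\[
K\varphi=\varphi'''-4(u+z)\varphi'-2u'\varphi,\qquad
H[\varphi]=(u+z)\varphi^2+\tfrac14\varphi'^2-\tfrac12\varphi\varphi''.
\]
Then $H[\varphi]'=-\frac12\varphi K\varphi$. Hence, for a monic series
$\varphi=z^m+\varphi_1z^{m-1}+\cdots$,
\begin{equation}\label{HK}
H[\varphi]'=0\quad\Longleftrightarrow\quad K\varphi=0 .
\end{equation}
The coefficient of $z^{2m+1-k}$ in $H[\varphi]$ is $2\varphi_k$ plus a
differential polynomial in $u,\varphi_1,\dots,\varphi_{k-1}$. So a
monic series is determined by $H[\varphi]$, and there is exactly one
series
\[
\rho=1-\tfrac12\sum_{k\ge1}\rho_kz^{-k}\quad\text{with}\quad H[\rho]=z.
\]
The $\rho_k$ are differential polynomials in $u$ without constant
terms, and $\rho_1=u$. The equation $K\rho=0$ is the Lenard recursion
for $r_k=\rho_{k+1}'$:
\[
r_0=u',\qquad r_k=\tfrac14r_{k-1}''-ur_{k-1}-\tfrac12u'\rho_k .
\]
Thus the $r_k$ are the right-hand sides of the KdV hierarchy, and $r_k$
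is $4^{-k}u^{(2k+1)}$ plus a polynomial in lower derivatives.

The \emph{stationary $g$-KdV equation} with constants
$a_0,\dots,a_{g-2}$ is
\begin{equation}\label{nov}
\sum_{j=0}^{g}a_jr_j=0,\qquad a_g=1,\quad a_{g-1}=0.
\end{equation}
The normalization $a_{g-1}=0$ is that of \cite{BS}; it is reached by
adding a constant to $u$. The \emph{flows} of this equation are
\begin{equation}\label{flows}
u_{t_k}=\sum_{j=0}^{k-1}a_{g+1-k+j}\,r_j,\qquad k=1,\dots,g.
\end{equation}

To a sequence of functions $u_1=u,u_2,\dots,u_g$ we attach the
polynomials
\begin{equation}\label{f}
f(z)=z^g-\tfrac12\sum_{i=1}^gu_iz^{g-i},\qquad
H(z)=H[f]=z^{2g+1}+\tfrac14\sum_{i=1}^{2g}\mu_iz^{2g-i}.
\end{equation}
The second formula defines functions $\mu_i$; the term $z^{2g}$ cancels
because $u_1=u$.

\begin{lem}\label{l:ode}
\textup{(a)} Let $a=\sum_{j=0}^ga_jz^j$ be independent of $x$, with
$a_g=1$ and $a_{g-1}=0$. Then $f=(a\rho)_+$ has the form \eqref{f},
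$u_k'$ equals the right-hand side of \eqref{flows}, and
\begin{equation}\label{Kf}
Kf=-2\sum_{j=0}^ga_jr_j,\qquad H=za^2+O(z^g).
\end{equation}

\textup{(b)} If $f$ has the form \eqref{f} and $H'=0$, then $f$ is
obtained in this way from $a=(\sqrt{H/z})_+$.
\end{lem}

\begin{proof}
(a) The first two claims are read off from the product $a\rho$. Write
$a\rho=f+\varepsilon$, where
$\varepsilon=-\frac12z^{-1}\sum a_j\rho_{j+1}+O(z^{-2})$. Since
$K(a\rho)=0$, we have $Kf=-K\varepsilon=-2\sum a_jr_j+O(z^{-1})$, and
$Kf$ is a polynomial. Also $H[f]=H[a\rho]+O(z^g)=za^2+O(z^g)$.

(b) The series $c=\sqrt{H/z}=z^g+O(z^{g-2})$ is independent of $x$, so
$H[c\rho]=c^2z=H[f]$. Hence $f=c\rho=(c_+\rho)_+$.
\end{proof}

\section{The operators of order $3$}\label{s:op}

The operators of Buchstaber and Shorina are $\cL=\partial_x^2-u$ and
\[
\cU_i=\partial_x^2\partial_i-\tfrac12(u\,\partial_i+\partial_i\,u)
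-\tfrac14(u_i\,\partial_x+\partial_x\,u_i)-\partial_{i+1},
\qquad i=1,\dots,g,
\]
where all products are compositions.

Put $S_\varphi=\varphi\,\partial_x-\frac12\varphi'$. The two identities
\begin{equation}\label{S}
[\cL,S_\varphi]=2\varphi'(\cL-z)-\tfrac12K\varphi,\qquad
S_\varphi^2=\varphi^2(\cL-z)+H[\varphi]
\end{equation}
restate the formulas
$[\cL,S_\varphi]=2\varphi'\partial_x^2-\frac12\varphi'''+u'\varphi$ and
$S_\varphi^2=\varphi^2\partial_x^2+\frac14\varphi'^2
-\frac12\varphi\varphi''$. In this notation
\begin{equation}\label{Ui}
\cU_i=\partial_i\cL-\partial_{i+1}-\tfrac12S_{u_i}
+\tfrac12(u_{t_i}-u_i').
\end{equation}
Multiply by $z^{g-i}$ and sum over $i$. With
$\nabla=\sum z^{g-i}\partial_i$ and $e=\sum z^{g-i}(u_{t_i}-u_i')$ we
get
\begin{equation}\label{Uz}
\cU(z):=\sum_{i=1}^gz^{g-i}\cU_i=\nabla(\cL-z)+S_f+\tfrac12e .
\end{equation}

\begin{lem}\label{l:L}
The operator $\cL$ commutes with all the $\cU_i$ if and only if $H'=0$
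and $u_{t_i}=u_i'$ for all $i$.
\end{lem}

\begin{proof}
We have $[\cL,\nabla]=\sum z^{g-i}u_{t_i}=e-2f'$. So \eqref{S} and
\eqref{Uz} give
\[
[\cL,\cU(z)]=e\,(\cL-z)-\tfrac12Kf+\tfrac12[\cL,e].
\]
The coefficient of $\partial_x^2$ here is $e$. Hence the commutator
vanishes exactly when $e=0$ and $Kf=0$. Now apply \eqref{HK}.
\end{proof}

For a polynomial $T(z)=\sum T_jz^j$ with operator coefficients, put
$T(\cL)=\sum T_j\cL^j$. This substitution sends every polynomial of the
form $T(z)(\cL-z)$ to zero. Define
\[
A=\cU(\cL)=\cU_1\cL^{g-1}+\dots+\cU_g .
\]

\begin{lem}\label{l:A}
Suppose that $\cL$ commutes with all the $\cU_i$. Then $A$ has
principal part $\partial_x^{2g+1}$, it satisfies $A^2=H(\cL)$, and
\begin{equation}\label{UA2}
[\cU_i,A^2]=(zH_{t_i}-H_{t_{i+1}})(\cL),\qquad i=1,\dots,g,
\end{equation}
where $H_{t_{g+1}}=0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:L}, $e=0$ and $H'=0$. So \eqref{Uz} gives
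$A=\partial_x\cL^g-\frac12\sum S_{u_i}\cL^{g-i}$, which proves the
first claim. Since $\cU(z)$ commutes with $\cL$,
\[
\cU(z)^2=\nabla\,\cU(z)(\cL-z)+S_f\,\cU(z)
=\bigl(\nabla\,\cU(z)+S_f\nabla+f^2\bigr)(\cL-z)+H(z)
\]
by \eqref{Uz} and \eqref{S}. Substituting $\cL$ for $z$ we obtain
$A^2=H(\cL)$. Finally, \eqref{Ui} gives
$[\cU_i,h]=h_{t_i}\cL-h_{t_{i+1}}$ for any function $h$ independent of
$x$. Apply this to the coefficients of $H$.
\end{proof}

We shall use twice the following consequence of the multiplicativity of
principal symbols. If $B$ has principal part $\partial_x^m$ and
$D\ne0$, then $DB$ and $DB+BD$ are nonzero and have order at least $m$.

\begin{lem}\label{l:order}
If $\cL$ and $A$ commute with all the $\cU_i$, then the $\cU_i$ commute
with each other.
\end{lem}

\begin{proof}
Let $y$ and $z$ be numbers. We have
\[
\cU(z)-A=\sum\cU_i\,(z^{g-i}-\cL^{g-i})=N(z)(\cL-z),
\]
where $N(z)$ is a polynomial in $\cL$ and the $\cU_i$, and so commutes
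with $\cL$. Therefore
\[
[\cU(y),\cU(z)]=[\cU(y)-A,\ \cU(z)-A]=[N(y),N(z)]\,(\cL-y)(\cL-z).
\]
Each $\cU_i$ is an operator of order $3$ with constant coefficients
plus an operator of order at most $1$. So the left-hand side has order
at most $3$. The right-hand side is zero or has order at least $4$.
Hence $[\cU(y),\cU(z)]=0$ for all $y$ and $z$.
\end{proof}

\section{The main theorem and the hyperelliptic curve}\label{s:main}

In \cite{BS} the generating functions are
$\bu(\xi)=\sum_{i=1}^gu_i\xi^i$ and
$\mu(\xi)=4\xi^{-1}+\sum_{i=1}^{2g}\mu_i\xi^i$. Since
$2-\bu(\xi)=2\xi^gf(\xi^{-1})$, the second formula in \eqref{f} is the
same as
\begin{equation}\label{4mu}
4\mu(\xi)=\bu'(\xi)^2+2\bu''(\xi)\bigl(2-\bu(\xi)\bigr)
+4(\xi^{-1}+u)\bigl(2-\bu(\xi)\bigr)^2 .
\end{equation}

\begin{thm}[Buchstaber--Shorina]\label{t:main}
For a function $u=u_1$ of $t_1,\dots,t_g$ the following are equivalent.
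\begin{enumerate}
\item For some constants $a_0,\dots,a_{g-2}$, the function $u$
satisfies the stationary $g$-KdV equation \eqref{nov} and its flows
\eqref{flows}.
\item There are functions $u_2,\dots,u_g$ for which
$\cL,\cU_1,\dots,\cU_g$ commute pairwise.
\item There are functions $u_2,\dots,u_g$ with $u_k'=u_{t_k}$, and
constants $\mu_1,\dots,\mu_{2g}$, for which \eqref{4mu} holds.
\end{enumerate}
The sequences $\{u_k\}$ in \textup{(2)} and \textup{(3)} are the same.
They are given by $f=(a\rho)_+$ with $a$ as in \textup{(1)}.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Take $f=(a\rho)_+$. By Lemma \ref{l:ode}(a) and
\eqref{HK} we have $u_k'=u_{t_k}$, $H'=0$, and $\deg H_{t_i}\le g$ for
all $i$. So Lemmas \ref{l:L} and \ref{l:A} apply. Suppose that
$H_{t_i}=0$, as is the case for $i=1$, and put $D=[\cU_i,A]$. Then
\eqref{UA2} reads
\[
DA+AD=-H_{t_{i+1}}(\cL).
\]
The right-hand side has order at most $2g$. If $D\ne0$, the left-hand
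side has order at least $2g+1$. Hence $D=0$, and then $H_{t_{i+1}}=0$.
By induction $A$ commutes with all the $\cU_i$, and Lemma \ref{l:order}
gives (2).

(2)$\Rightarrow$(3). By Lemma \ref{l:L}, $u_k'=u_{t_k}$ and
$H_{t_1}=0$. The left-hand side of \eqref{UA2} vanishes, so
$H_{t_{i+1}}=zH_{t_i}$ for all $i$. Hence $H$ has constant
coefficients.

(3)$\Rightarrow$(1). By Lemma \ref{l:ode}(b), $f=(a\rho)_+$ where $a$
has constant coefficients. By \eqref{HK}, $Kf=0$. Lemma \ref{l:ode}(a)
turns $Kf=0$ into \eqref{nov}, and $u_{t_k}=u_k'$ into \eqref{flows}.

The polynomial $f$ is the same throughout this cycle, which proves the
last assertion.
\end{proof}

\begin{rem}
The formulation of (1) and (3) in \cite{BS} leaves the dependence on
$t_2,\dots,t_g$ implicit. For a function of all the times it cannot be
omitted (see Section \ref{s:ex}). The version for a function of $x$
alone, with no condition on the higher times, is Corollary \ref{c:x}.
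\end{rem}

\begin{cor}
A solution of \eqref{nov}, \eqref{flows} determines the hyperelliptic
curve $y^2=4\mu(\xi)$. The operators satisfy
\[
4(\cU_1\cL^{g-1}+\dots+\cU_g)^2
=4\cL^{2g+1}+\mu_1\cL^{2g-1}+\dots+\mu_{2g},
\]
and $\mu_k=8a_{g-k-1}+4\sum_{i=1}^{k-2}a_{g-i-1}a_{g-k+i}$ for
$1\le k<g$.
\end{cor}

\begin{proof}
These are the relations $A^2=H(\cL)$ and $H=za^2+O(z^g)$.
\end{proof}

\section{The basic generating function and the higher times}\label{s:P}

Consider the space $\mathbb C^{3g}$ with coordinates $u_i,u_i',u_i''$,
$1\le i\le g$. The equation $Kf=0$ reads
$u_i'''=4u_{i+1}'+4uu_i'+2u'u_i$, where $u_{g+1}=0$. It is thus a
polynomial vector field on this space, whose action we denote by the
prime.

Define polynomial vector fields $X_1,\dots,X_g$, with generating
function $X(s)=\sum s^{g-i}X_i$, by
\begin{equation}\label{X}
X(s)\,f^{(m)}(z)=
\left(\frac{f(s)f'(z)-f'(s)f(z)}{s-z}\right)^{(m)},\qquad m=0,1,2.
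\end{equation}
This makes sense because the quotient is a polynomial of degree less
than $g$ in each of $s$ and $z$. Its coefficient of $s^{g-1}$ is
$f'(z)$, so $X_1$ is the prime. Its coefficient of $z^{g-1}$ is
$f'(s)$, so $X(s)u=-2f'(s)$, that is, $X_iu=u_i'$.

Following \cite{BS}, we polarize $H$ in two ways. The first is
\[
Q(y,z)=\Bigl(u+\frac{y+z}2\Bigr)f(y)f(z)
+\frac{f'(y)f'(z)-f''(y)f(z)-f(y)f''(z)}4 .
\]
The second, $\widehat H(y,z)$, is obtained from $H(z)$ by replacing
$z^{2m}$ with $(yz)^m$ and $z^{2m+1}$ with $\frac12(y+z)(yz)^m$. Both
are symmetric, have degree $g+1$ in each variable, and equal $H(z)$ at
$y=z$. So their difference is divisible by $(y-z)^2$, and
\begin{equation}\label{P}
P(y,z)=4\,\frac{\widehat H(y,z)-Q(y,z)}{(y-z)^2}
=\sum_{i,j=1}^gp_{ij}\,y^{g-i}z^{g-j}
\end{equation}
defines polynomials $p_{ij}=p_{ji}$ on $\mathbb C^{3g}$. The basic
generating function of \cite{BS} is
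$(\xi\eta)^gP(\xi^{-1},\eta^{-1})$, so the $p_{ij}$ are the same as
there. The coefficient of $y^{g+1}$ in $\widehat H-Q$ is
$\frac12(z^g-f(z))$. Hence
\begin{equation}\label{p1}
p_{1j}=u_j .
\end{equation}

\begin{lem}\label{l:det}
We have $X_kH=0$, and $X_kp_{ij}$ is symmetric in $i,j,k$.
\end{lem}

\begin{proof}
Write $h,q,f$ for $f(y),f(s),f(z)$, and $X$ for $X(s)$. Put
$\tilde f=f''-2(u+z)f$, and define $\tilde h,\tilde q$ in the same way
with $y,s$ in place of $z$. Then $Kf=0$ becomes $\tilde f'=2(u+z)f'$,
and
\[
4Q=h'f'-h\tilde f-\tilde hf .
\]
By \eqref{X},
\begin{gather*}
Xf=\frac{qf'-q'f}{s-z},\qquad
Xf'=\frac{q\tilde f-\tilde qf}{s-z}-2qf,\\
Xf''=\frac{q'\tilde f-\tilde qf'}{s-z}+2(u+z)Xf-4q'f-2qf'.
\end{gather*}
As $Xu=-2q'$, the last formula says that
$X\tilde f=\dfrac{q'\tilde f-\tilde qf'}{s-z}-2qf'$. Therefore
\[
h'Xf'-hX\tilde f-\tilde hXf=-\frac{\Delta}{s-z}+2q(hf'-h'f),\qquad
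\Delta=\begin{vmatrix}h&q&f\\ h'&q'&f'\\
\tilde h&\tilde q&\tilde f\end{vmatrix}.
\]
Adding the same equality with $y$ and $z$ exchanged, we get
\[
4X(s)Q(y,z)=\frac{(y-z)\,\Delta}{(s-y)(s-z)} .
\]
At $y=z$ this gives $X(s)H=0$. Hence $X(s)\widehat H=0$, and
\[
X(s)P(y,z)=-\frac{\Delta}{(y-z)(s-y)(s-z)} .
\]
The numerator and the denominator are both alternating in $y,s,z$.
\end{proof}

\begin{lem}\label{l:comm}
The vector fields $X_1,\dots,X_g$ commute.
\end{lem}

\begin{proof}
By \eqref{X}, the field $Y=[X_1,X_k]$ annihilates $f$ and $f'$. It also
annihilates $H$, so $0=YH=-\frac12f\,Yf''$, and $Y=0$. Next,
\eqref{p1} and Lemma \ref{l:det} give $X_iu_j=X_1p_{ij}$. So
$X_kX_iu_j=X_1X_kp_{ij}$ is symmetric in $k$ and $i$. Thus $[X_k,X_i]$
annihilates every $u_j$. Since it commutes with $X_1$, it annihilates
$u_j'$ and $u_j''$ too.
\end{proof}

\begin{thm}\label{t:ext}
Every solution $u(x)$ of \eqref{nov} is the restriction to the $x$-axis
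of exactly one solution $u(t)$ of \eqref{nov}, \eqref{flows} with the
same constants. Along this solution, $\partial_k$ acts on polynomials
in $u_i,u_i',u_i''$ as $X_k$.
\end{thm}

\begin{proof}
The polynomial $f=(a\rho)_+$ satisfies $Kf=0$, so it is an integral
curve of $X_1$. Move its point $x=0$ along the commuting fields
$X_1,\dots,X_g$ for the times $t_1,\dots,t_g$. We obtain functions
$u_i(t)$ that extend the $u_i(x)$ and for which $\partial_k$ acts as
$X_k$. As $X_ku=u_k'$ and $X_kH=0$, they satisfy statement (3) of
Theorem \ref{t:main}, and hence statement (1). The constants are the
given ones, because $H$ determines $a$ by \eqref{Kf}.

For uniqueness, note that \eqref{nov} expresses $u^{(2g+1)}$ as a
polynomial in $u,\dots,u^{(2g)}$. So \eqref{flows} and its
$x$-derivatives give, for each $k$, a closed system of ordinary
differential equations in $t_k$ for the vector $(u,\dots,u^{(2g)})$.
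This vector is therefore determined by its value at the origin.
\end{proof}

\begin{cor}\label{c:x}
For a function $u$ of $x$ alone the following are equivalent.
\begin{enumerate}
\item It solves a stationary $g$-KdV equation.
\item There are functions $u_1(t),\dots,u_g(t)$ with
$u_1(x,0,\dots,0)=u(x)$ for which $\cL,\cU_1,\dots,\cU_g$ commute
pairwise.
\item There are functions $u_2(x),\dots,u_g(x)$ and constants
$\mu_1,\dots,\mu_{2g}$ for which \eqref{4mu} holds.
\end{enumerate}
\end{cor}

\begin{proof}
Statements (1) and (2) are equivalent by Theorems \ref{t:main} and
\ref{t:ext}. Statements (1) and (3) are equivalent by Lemma
\ref{l:ode} and \eqref{HK}.
\end{proof}

\section{The $w$-function}\label{s:w}

\begin{thm}[Buchstaber--Shorina]\label{t:w}
Let $u$ be a solution of \eqref{nov}, \eqref{flows}. There is exactly
one function $w$ such that
\[
2\,\partial_i\partial_j\log w=-p_{ij},\qquad w(0)=1,\qquad
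w_{t_i}(0)=0,\qquad 1\le i,j\le g.
\]
It satisfies $2\,\partial_x^2\log w=-u$, and the functions
$-2\,\partial_x\partial_k\log w$ are the functions $u_k$ of Theorem
\ref{t:main}.
\end{thm}

\begin{proof}
By Theorem \ref{t:ext} and Lemma \ref{l:det}, $\partial_kp_{ij}$ is
symmetric in $i,j,k$. So $\sum_jp_{ij}\,dt_j=d\zeta_i$ for a unique
function $\zeta_i$ with $\zeta_i(0)=0$. Since $p_{ij}=p_{ji}$, we have
$\sum_i\zeta_i\,dt_i=d\phi$ for a unique function $\phi$ with
$\phi(0)=0$. The conditions on $w$ say exactly that $w=e^{-\phi/2}$.
The remaining assertions follow from \eqref{p1}.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{$g=2$}
Here $u_2=\frac14(u''-3u^2)-2a_0$, and the only nontrivial flow is the
KdV equation $u_{t_2}=r_1=\frac14(u'''-6uu')$. The function
$u=2(1+x+t_2)^{-2}$ has $\rho_2=0$, so $r_1=r_2=0$, and it solves
\eqref{nov} with $a_0=0$ for every $t_2$. But $u_{t_2}\ne r_1$, so it
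belongs to no commuting family. This is why the flows appear in Theorem
\ref{t:main}.

\subsection{$g=3$}
This is the first case in which Lemma \ref{l:order} is not immediate.
Put $C_{ij}=[\cU_i,\cU_j]$. The equalities $[\cU_1,A]=[\cU_2,A]=0$ read
\[
C_{13}=-C_{12}\cL,\qquad C_{23}=C_{12}\cL^2 .
\]
As $C_{23}$ has order at most $3$, we get $C_{12}=0$, and then
$C_{13}=C_{23}=0$.

\end{document}
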